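\documentclass[10pt,oneside,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Subordination on the whole resolvent set]{Analytic subordination on the whole resolvent set from conditional expectations of idempotents}
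\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the conditional expectation of an idempotent whose range and kernel are free with amalgamation is again an idempotent. This gives additive and multiplicative subordination wherever the resolvent exists, with no half-plane, disk or trace hypothesis. In the tracial case it covers all unbounded operators with integrable resolvent. We also prove that a sum of two arbitrary bounded $B$-free elements is invertible if and only if the subordination equations have a stable solution.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent An idempotent $\Pi$ in a unital C$^*$-algebra is determined by two projections: its range $q$, which is characterized by
\begin{equation*}
 q\Pi=\Pi,\qquad \Pi q=q,
\end{equation*}
and its kernel $p$, which is the range of $1-\Pi$. Resolvents are entries of idempotents. If $a+c$ is invertible, then
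\begin{equation*}
 \Pi=\binom{1}{c}(a+c)^{-1}(a,\,1)
\end{equation*}
is an idempotent matrix whose range depends only on $c$ and whose kernel depends only on $a$. We use this observation to study analytic subordination in free probability.

Subordination for sums of free self-adjoint variables was found by Voiculescu \cite{entropyi}. Biane \cite{biane} extended it to conditional expectations of resolvents and to products, and Voiculescu \cite{coalgebra,markovian} obtained the operator-valued versions. Let $A,C\supset B$ be $B$-free subalgebras of a tracial W$^*$-algebra. The two theorems of \cite{markovian}, which Curran \cite{curran} reproved using non-coassociative derivations, provide analytic $B$-valued functions $F$ such that
\begin{equation}\label{known}
 E_A(a+c)^{-1}=(a+F(a,c))^{-1},\qquad E_A(1-UVb)^{-1}=(1-UF(b))^{-1}.
\end{equation}
Here $a\in A$ and $c\in C$ have strictly positive imaginary parts, $U\in A$ and $V\in C$ are unitaries, and $b\in B$ has norm less than $1$.

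Belinschi, Mai and Speicher \cite{bms} later constructed the subordination functions without a trace. Belinschi and Bercovici \cite{upgrade} deduced the statement about conditional expectations in that generality, on the half-plane and, in Banach algebras, near infinity. For power series versions see \cite{calculus}. Unbounded variables were studied by Williams \cite{williams} and by Belinschi, Yin and Zhong \cite[Section 3]{byz}. The latter prove subordination of Cauchy transforms on the half-plane when $B$ is finite dimensional, or when one variable is bounded and the other satisfies a nondegeneracy condition.

These results rest on positivity or on an expansion at infinity. We show that neither is needed. The function $F$ must then be allowed to take infinite values, so we let it range over the Grassmannian $\Gr(B)$ of projections in $M_2(B)$, which contains $B$ as the set of graphs. Resolvents at points of a Grassmannian go back to Voiculescu \cite{free2}; our conventions are in \ref{grass}.

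\begin{thm*}
Let $M=A*_BC$ be a reduced amalgamated free product of unital C$^*$-algebras. If $a_0,a_1\in A$, $c\in C$ and $a_0+a_1c$ is invertible, then there is a unique $F\in\Gr(B)$ such that
\begin{equation}\label{main}
 E_A\,(a_0+a_1c)^{-1}=(a_0+a_1F)^{-1},\qquad E_A\,c(a_0+a_1c)^{-1}=F(a_0+a_1F)^{-1}.
\end{equation}
It depends holomorphically on $(a_0,a_1,c)$, and it lies in $B$ exactly when $E_A(a_0+a_1c)^{-1}$ is invertible.
\end{thm*}

This contains both formulas in \eqref{known}. Given a trace, boundedness can be dropped as well. The only hypothesis left is that the conditional expectations be defined.

\begin{thm*}
Let $A,C\supset B$ be $B$-free W$^*$-subalgebras of a tracial W$^*$-probability space $(M,\tau)$. Let $a$ and $c$ be arbitrary operators affiliated with $A$ and $C$. If $a+c$ has an inverse in $L^1(M)$, then there is a unique $F\in\Gr(B)$ such that
\begin{equation*}
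 E_A(a+c)^{-1}=(a+F)^{-1}.
\end{equation*}
More generally, \eqref{main} holds for affiliated operators whenever its left sides exist as generalized conditional expectations.
\end{thm*}

\noindent The exponent $1$ is optimal: for inverses in weak $L^1$ the formula fails, even when the left side exists as a principal value.

The subordination functions also determine where $a+c$ is invertible. For $F,G\in B$, the \emph{subordination equations} are
\begin{equation}\label{affine}
 E_B(a+F)^{-1}=E_B(c+G)^{-1}=(F+G)^{-1}.
\end{equation}
They extend to $F,G\in\Gr(B)$. A solution is called \emph{stable} if two explicit completely positive maps on $M_2(B)$ have spectral radius less than $1$ (see \ref{equations}). Both notions involve only the separate $B$-valued $*$-distributions of $a$ and $c$.

\begin{thm*}
Let $M=A*_BC$ be a reduced amalgamated free product, $a\in A$ and $c\in C$. Then $a+c$ is invertible if and only if the subordination equations have a stable solution $(F,G)\in\Gr(B)^2$. This solution is unique, and
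\begin{equation*}
 E_A(a+c)^{-1}=(a+F)^{-1},\qquad E_C(a+c)^{-1}=(c+G)^{-1}.
\end{equation*}
\end{thm*}

Replacing $a$ by $a-\lambda$, we obtain the entire spectrum of $a+c$, including its holes. For $B=\C$, the sufficiency of the condition is essentially the method by which Lehner \cite{lehner} computed borders of spectra; it builds on \cite{haagerup,hl}. The new points are necessity and the general algebra $B$. Complete descriptions were known for particular distributions, such as $R$-diagonal elements \cite{hl}, sums with a Haar unitary \cite{bl}, and semicircular pencils \cite[Section 5.4]{ckmyz} (see also \cite{miyagawa}).

All three theorems come from one fact: if $\Pi$ has range in $C$ and kernel in $A$, then $E_B\Pi$ is idempotent. To see why, decompose the free product module as $1=e+P_A+P_C$, according to whether a word is empty, ends in $A$, or ends in $C$. Since $P_A$ commutes with $C$, we have $\Pi P_A\Pi=P_A\Pi$. Since $P_C$ commutes with $A$, we have $\Pi P_C\Pi=\Pi P_C$. Hence $e\Pi e=e\Pi^2e=(e\Pi e)^2$. Projections of this kind are familiar from the K-theory of groups acting on trees \cite{jv}. The commutator with $P_A$ is, up to sign, the derivation $\delta_{A:C}$ used in \cite{curran} followed by $m\otimes m'\mapsto mem'$. It is bounded, so no question of closability arises.

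The paper is divided into five sections.

Section 1 sets up the algebraic dictionary between idempotents and resolvents.

Section 2 proves the theorem on idempotents, and shows that in the tracial case it characterizes freeness with amalgamation.

Section 3 deduces subordination on the whole resolvent set and recovers \eqref{known}.

Section 4 treats unbounded operators by regularization.

Section 5 proves the invertibility criterion, together with a version for inverses in $L^2$.

\section{Idempotents and resolvents}

\noindent This section collects the algebra that we need. Freeness plays no part in it.

\begin{rmk}
Let $\DD$ be either a unital C$^*$-algebra, or the $*$-algebra $\wt N$ of operators affiliated with a tracial W$^*$-probability space $N$. Both classes are stable under taking matrices, and a unital subalgebra $\BB\subset\DD$ of the same kind is closed under inverses. An element of $\wt N$ is invertible if and only if it is injective. Projections are always self-adjoint, so those of $\wt N$ lie in $N$.
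\end{rmk}

\begin{rmk}\label{idem}
We say that $\Pi\in\DD$ \emph{has range} $q$, where $q$ is a projection, if $q\Pi=\Pi$ and $\Pi q=q$. This forces $\Pi^2=\Pi q\Pi=\Pi$. Conversely, every idempotent has exactly one range, namely the projection with $q\DD=\Pi\DD$. The \emph{kernel} of $\Pi$ is the range of $1-\Pi$. Suppose that $\Pi$ has range $q$ and kernel $p$.
\begin{enumerate}
\item An element $\Pi'$ has range $q$ if and only if $\Pi\Pi'=\Pi'$ and $\Pi'\Pi=\Pi$. If $\Pi'$ has kernel $p$, then $\Pi\Pi'=\Pi$. In particular, $p$ and $q$ determine $\Pi$.
\item The idempotent $1-\Pi^*$ has range $1-q$ and kernel $1-p$.
\item The element $q-p$ has inverse $R=\Pi+\Pi^*-1$, and $\Pi=qR=1+pR$ (see \cite{buckholtz}). This follows from $\Pi(q-p)=q$, $\Pi^*q=\Pi^*$ and $(1-\Pi^*)p=1-\Pi^*$.
\item If $E$ is a conditional expectation onto an algebra containing $q$, then $E\Pi$ has range $q$. The same holds for kernels.
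\end{enumerate}
\end{rmk}

\begin{rmk}\label{grass}
If a column $X\in\DD^2$ has a left inverse, then $X^*X$ is invertible, and
\begin{equation*}
 [X]=X(X^*X)^{-1}X^*\in M_2(\DD)
\end{equation*}
is the projection onto $X\DD$. Let $\Gr(\BB)$ be the set of projections in $M_2(\BB)$. We identify $b\in\BB$ with its graph $\bigl[\binom1b\bigr]$, and we write $\infty=\bigl[\binom01\bigr]$.

Let $\ba=(a_0,\,a_1)$ be a row over $\DD$ and let $F\in\Gr(\BB)$. We say that $a_0+a_1F$ is \emph{invertible} in $\DD$ if there is a column $X\in\DD^2$ with
\begin{equation*}
 \ba X=1,\qquad [X]=F.
\end{equation*}
This column is unique: any other has the form $Xd$, and applying $\ba$ gives $d=1$. We denote its entries by $(a_0+a_1F)^{-1}$ and $F(a_0+a_1F)^{-1}$. For example, $(a+\infty)^{-1}=0$.

For $F=b\in\BB$ the notation has its usual meaning. Indeed, $X=\binom1bd$ and $\binom1b=Xd'$ imply $d'=a_0+a_1b$ and $dd'=d'd=1$.
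\end{rmk}

\begin{prop}\label{dictionary}
Let $\ba$ be a row over $\DD$ which has a right inverse.
\begin{enumerate}
\item The idempotents of $M_2(\DD)$ with kernel $1-[\ba^*]$ are exactly the matrices $X\ba$ with $\ba X=1$. The range of $X\ba$ is $[X]$.
\item Suppose that $X=\binom\gamma\beta$ satisfies $\ba X=1$ and $F=[X]\in\Gr(\BB)$. Then $F\in\BB$ if and only if $\gamma$ is invertible, and in that case $F=\beta\gamma^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $\ba X=1$, then $[X]X\ba=X\ba$ and $X\ba[X]=[X]$. In the same way $\ba^*X^*$ has range $[\ba^*]$, so $X\ba$ has kernel $1-[\ba^*]$ by \ref{idem}(ii). Conversely, if $\Gamma$ has this kernel, then $\Gamma=\Gamma[\ba^*]$ and $\ba\Gamma=\ba$. So we may take $X=\Gamma\ba^*(\ba\ba^*)^{-1}$.

(ii) Necessity was shown in \ref{grass}. If $\gamma$ is invertible, then $F$ is the graph of $\beta\gamma^{-1}$. In terms of the matrix entries of $F$, this element is $F_{21}F_{11}^{-1}$, which lies in $\BB$.
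\end{proof}

\begin{lem}\label{chart}
Let $\pi\in\DD$ be an idempotent, and suppose that $x=\pi x(1-\pi)$ and $y=(1-\pi)y\pi$. Put $z=x+y$ and assume that $1+z$ is invertible. Then
\begin{equation*}
 \Pi=(1+z)\pi(1+z)^{-1}=\pi+(y-x)(1+z)^{-1}
\end{equation*}
has the same range as the idempotent $\pi+y$, and the same kernel as the idempotent $\pi-x$.
\end{lem}

\begin{proof}
The two expressions agree because $z\pi-\pi z=y-x$. From $(1+z)\pi=\pi+y$ we get $\Pi\DD=(\pi+y)\DD$. From $(1+z)(1-\pi)=1-\pi+x$ we get $(1-\Pi)\DD=(1-\pi+x)\DD$.
\end{proof}

\section{Conditional expectations of idempotents}

\noindent We now show that conditional expectations preserve idempotents whose range and kernel are $B$-free. In the presence of a trace, we also prove the converse.

\begin{rmk}\label{setting}
Let $M=A*_BC$ be a reduced amalgamated free product. This means that $M$ is generated by unital C$^*$-subalgebras $A,C\supset B$ which are $B$-free for a conditional expectation $E=E_B:M\to B$, and that $E$, $E|_A$ and $E|_C$ have faithful GNS representations. The last condition is automatic when $E$ is faithful. The setting is stable under tensoring with $M_n(\C)$.

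Put $A^\circ=A\cap\Ker E$ and $C^\circ=C\cap\Ker E$. A \emph{reduced word} of length $n\ge1$ is a product $w=w_1\dotsm w_n$ whose letters lie alternately in $A^\circ$ and $C^\circ$. There is a conditional expectation $E_A:M\to A$ which vanishes on $C^\circ$ and on all reduced words of length at least $2$ \cite[Lemma 1.1]{bd}. The expectation $E_C$ is defined symmetrically.

Write $\Phi_u(b)=E(u^*bu)$ for $b\in B$. By freeness, a reduced word satisfies
\begin{equation}\label{inner}
 E(w^*w)=\Phi_{w_n}\dotsm\Phi_{w_1}(1).
\end{equation}
\end{rmk}

\begin{rmk}\label{fock}
Let $\HH$ be the GNS Hilbert $B$-module of $E$. We write $\wh m$ for the image of $m\in M$, and $|m|_E=\norm{E(m^*m)}^{1/2}$ for its norm. The module $\HH$ is the orthogonal direct sum of $\wh B$ and of the closed spans of the reduced words with a given length and a given type of last letter.

Let $P_A$ and $P_C$ be the projections onto the words ending in $A^\circ$ and in $C^\circ$. The span of the words ending in $A^\circ$ is invariant under left multiplication by the $*$-algebra $C$. Hence $P_A$ commutes with $C$, and likewise $P_C$ commutes with $A$.

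Let $u\in A^\circ$, and let $m$ lie in the span of $B$ and the words ending in $C^\circ$. Freeness gives
\begin{equation}\label{append}
 E\bigl((mu)^*mu\bigr)=\Phi_u\bigl(E(m^*m)\bigr).
\end{equation}
So $\wh m\mapsto\wh{mu}$ extends to a bounded linear map $\rho_u:(1-P_A)\HH\to P_A\HH$, which raises length by one. It commutes with the left action of $C$ on $(1-P_A)\HH$, and with the left action of $A$ on $P_C\HH$. For $u\in C^\circ$ we define $\rho_u:(1-P_C)\HH\to P_C\HH$ in the same way.
\end{rmk}

\begin{lem}\label{key}
Let $\Pi\in M$ have range $q\in C$ and kernel $p\in A$, and put $\pi=E\Pi$. Then
\begin{equation*}
 \wh{\Pi\pi}=(1-P_A)\wh\Pi,\qquad \wh{\Pi\pi u}=\rho_u(1-P_A)\wh\Pi\quad(u\in A^\circ).
\end{equation*}
\end{lem}

\begin{proof}
Set $\eta=(1-P_A)\wh\Pi$ and $\zeta=P_C\wh\Pi=-P_C(\wh1-\wh\Pi)$, so that $\wh\pi=\eta-\zeta$. Since $q$ commutes with $P_A$, we have $q\eta=\eta$. Since $p$ commutes with $P_C$, we have $p\zeta=\zeta$. Now $\Pi q=q$ and $\Pi p=0$, so $\Pi\wh\pi=\eta$.

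By \ref{fock} we also have $q\rho_u\eta=\rho_u\eta$ and $p\rho_u\zeta=\rho_u\zeta$. Applying $\Pi$ to $\wh{\pi u}=\rho_u\eta-\rho_u\zeta$ gives the second formula.
\end{proof}

\begin{thm}\label{idemthm}
Let $\Pi\in M$ have range $q\in C$ and kernel $p\in A$. Then $E_A\Pi$ is an idempotent with kernel $p$, and its range $f$ lies in $B$. Moreover, $E\Pi$ is an idempotent with range $f$.
\end{thm}

\begin{proof}
Put $\Gamma=E_A\Pi$ and $\pi=E\Pi$. By \ref{idem}(iv), $\Gamma$ is an idempotent with kernel $p$. The projection of $\HH$ onto the closure of $\wh A$ sends $\wh m$ to $\wh{E_Am}$, and it annihilates $P_C\HH$ and $\rho_uP_C\HH$ for $u\in A^\circ$. Apply it to the two formulas of Lemma \ref{key}, using $(1-P_A)\wh\Pi=\wh\pi+P_C\wh\Pi$. We obtain
\begin{equation*}
 \Gamma\pi\,\wh 1=\pi\,\wh1,\qquad \Gamma\pi\,\wh u=\pi\,\wh u\quad(u\in A^\circ).
\end{equation*}
The GNS representation of $A$ is faithful, so $\Gamma\pi=\pi$. Applying $E$ gives $\pi^2=\pi$.

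By \ref{idem}(ii), the same argument applies to $1-\Pi^*$. It gives $(1-\Gamma^*)(1-\pi^*)=1-\pi^*$, that is, $\pi\Gamma=\Gamma$. By \ref{idem}(i), $\Gamma$ has the same range as $\pi\in B$.
\end{proof}

\begin{cor}\label{forms}
Suppose in addition that $J=J^*\in B$ satisfies $qJq\ge0$ and $pJp\le0$. Then $fJf\ge0$.
\end{cor}

\begin{proof}
We have $\Pi^*J+J\Pi-J=\Pi^*J\Pi-(1-\Pi)^*J(1-\Pi)\ge0$. Apply $E_A$, compress by $f$, and use $(E_A\Pi)f=f$.
\end{proof}

\begin{prop}\label{converse}
Let $A,C\supset B$ be any W$^*$-subalgebras of a tracial W$^*$-probability space $(M,\tau)$. Suppose that for every $n$, the matrix $E_B\Pi$ is idempotent whenever $\Pi\in M_n(M)$ has range in $M_n(C)$ and kernel in $M_n(A)$. Then $A$ and $C$ are $B$-free.
\end{prop}

\begin{proof}
We prove by induction on $n$ that $E_B(w)=0$ for every reduced word $w=w_1\dotsm w_n$. The case $n=1$ is trivial.

Suppose that $n\ge3$ is odd, and let $b\in B$. Then $\tau(bw)=\tau((w_nbw_1)w_2\dotsm w_{n-1})$. Centering $w_nbw_1$ writes the last product as a sum of reduced words of lengths $n-1$ and $n-2$. So $\tau(bw)=0$, and $E_B(w)=0$.

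Suppose that $n$ is even. The hypothesis is symmetric in $A$ and $C$, so we may assume $w_1\in A^\circ$. In $M_{n+1}(M)$, put
\begin{equation*}
 \pi=\sum_{j\text{ odd}}e_{jj},\qquad x=\sum_{j\text{ odd},\ j\le n}w_je_{j,j+1},\qquad y=\sum_{j\text{ even}}w_je_{j,j+1}.
\end{equation*}
The matrix $x+y$ is nilpotent, so Lemma \ref{chart} gives an idempotent $\Pi$ to which the hypothesis applies. Expand $(1+x+y)^{-1}$ as a finite geometric series. By induction, $E_B\Pi=\pi+E_B(w)e_{1,n+1}$. The square of this matrix is $\pi+2E_B(w)e_{1,n+1}$, so $E_B(w)=0$.
\end{proof}

\section{Analytic subordination on the whole resolvent set}

\noindent We remain in the setting of \ref{setting}, and translate Theorem \ref{idemthm} into a statement about resolvents. A map into $\Gr(B)$ is called \emph{holomorphic} if it is locally the range of a holomorphic family of idempotents in $M_2(B)$.

\begin{thm}\label{bounded}
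Let $\Omega$ be the open set of all $(a_0,a_1,c)\in A\times A\times C$ for which $T=a_0+a_1c$ is invertible. There is a unique map $F:\Omega\to\Gr(B)$ such that $a_0+a_1F$ is invertible in $A$ and
\begin{equation*}
 E_A(T^{-1})=(a_0+a_1F)^{-1},\qquad E_A(cT^{-1})=F(a_0+a_1F)^{-1}.
\end{equation*}
This map is holomorphic. Its value lies in $B$ if and only if $E_A(T^{-1})$ is invertible, and then $F=E_A(cT^{-1})E_A(T^{-1})^{-1}$.
\end{thm}

\begin{proof}
Let $\ba=(a_0,\,a_1)$ and $\Pi=\binom1cT^{-1}\ba$. By Proposition \ref{dictionary}, $\Pi$ has range $\bigl[\binom1c\bigr]\in M_2(C)$ and kernel $1-[\ba^*]\in M_2(A)$. The column $X=E_A\bigl(\binom1cT^{-1}\bigr)$ satisfies $\ba X=1$, so the two formulas hold if and only if $F=[X]$.

Now $[X]$ is the range of $X\ba=E_A\Pi$. By Theorem \ref{idemthm} it lies in $M_2(B)$. It is also the range of the idempotent $E\Pi$, which depends holomorphically on $(a_0,a_1,c)$. The last assertion is Proposition \ref{dictionary}(ii).
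\end{proof}

\begin{rmk}
Let us recover \eqref{known}. If $\im(a+c)$ is strictly positive, then $E_A(a+c)^{-1}$ has strictly negative imaginary part. It is therefore invertible, and $F\in B$.

For the second formula, take $\ba=(1,\,-U)$ and $c=Vb$. The real part of $E_A(1-UVb)^{-1}$ is at least $1/2$, so again $F\in B$. Here $q=\bigl[\binom1{Vb}\bigr]$ and $p=\bigl[\binom U1\bigr]$. Corollary \ref{forms} with $J=\diag(\norm b^2,-1)$ gives the bound $\norm{F(b)}\le\norm b$ of \cite{curran}.
\end{rmk}

\begin{rmk}\label{sphere}
Suppose that $B=\C$ and that $E=\tau$ is a trace. If $\ba X=1$, then $(\mathrm{Tr}\otimes\tau)([X])=1$. So only projections of rank one occur, and $F$ takes its values in the Riemann sphere $\C\cup\{\infty\}$.

The value $\infty$ can be taken on a whole component of the resolvent set. Let $c$ be a Haar unitary and $\norm{a}<1$. Then $(a+c)^{-1}=\sum_{n\ge0}(-c^*a)^nc^*$. Each term is annihilated by $E_A$, because $c$ and $e^{i\theta}c$ have the same joint distribution with $A$. Thus $F=\infty$ for all such $a$.
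\end{rmk}

\begin{rmk}
For general $B$, the $GL_2(B)$-orbit of the graphs, which is the Grassmannian of \cite{free2}, is too small. Let $A$ and $C$ be copies of $M_2(\C)$ amalgamated over the diagonal $B$, and take $a=e_{12}\in A$ and $c=e_{21}\in C$. Then $a+c$ is unitary and $E_A(a+c)^{-1}=a^*$. Hence $X=\binom{e_{21}}{e_{22}}$ and $F=\diag(e_{22},e_{22})$. This projection has ranks $0$ and $2$ in the two summands of $M_2(B)$.
\end{rmk}

\section{Subordination for unbounded operators}

\noindent In this section $A,C\supset B$ are $B$-free W$^*$-subalgebras of a tracial W$^*$-probability space $(M,\tau)$. The preceding results apply to $C^*(A\cup C)$, on which the trace preserving expectations agree with those of \ref{setting}. Even an unbounded idempotent has bounded range and kernel, and this will let us reduce to Theorem \ref{bounded}.

\begin{rmk}
With the measure topology, $\wt M$ is a metrizable topological $*$-algebra in which $\wt A$ and $\wt B$ are closed \cite{nelson}. Convergence in $L^1$ implies convergence in measure, and the converse holds for uniformly bounded sequences.

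Inversion is continuous on the invertible elements of $\wt M$. It is enough to check this at $1$. If $\norm{(d-1)e}\le\epsilon<1$ for a projection $e$, then the left support $e'$ of $de$ satisfies $\tau(e')=\tau(e)$ and $\norm{(d^{-1}-1)e'}\le\epsilon/(1-\epsilon)$.
\end{rmk}

\begin{rmk}\label{integrable}
Call $m\in\wt M$ \emph{$A$-integrable} if it is a finite sum $\sum u_im_iv_i$ with $u_i,v_i\in\wt A$ and $m_i\in L^1(M)$. Its generalized conditional expectation is
\begin{equation*}
 E_Am=\sum u_iE_A(m_i)v_i\in\wt A.
\end{equation*}
To see that this is well defined, put $h=(1+\sum u_iu_i^*+\sum v_i^*v_i)^{-1/2}$. This is an injective positive element of $A$, and $hu_i$ and $v_ih$ are bounded. Hence $hmh\in L^1(M)$ and
\begin{equation*}
 E_A(hmh)=h\Bigl(\sum u_iE_A(m_i)v_i\Bigr)h,
\end{equation*}
so the sum vanishes if $m=0$. The extended map $E_A$ is a positive, $*$-preserving $\wt A$-bimodule map. In particular, \ref{idem}(iv) applies to it.
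\end{rmk}

\begin{lem}\label{dissipative}
Let $T,h\in\wt M$, where $h$ is positive and injective and $\im T\ge h^2$. Then $T$ is invertible in $\wt M$, and $N=hT^{-1}h$ satisfies $-\im N\ge N^*N$ and $\norm N\le1$.
\end{lem}

\begin{proof}
If $Te=0$ for a projection $e$, then $eh^2e\le e(\im T)e=0$, so $e=0$. Next,
\begin{equation*}
 -\im N=h(T^{-1})^*(\im T)T^{-1}h\ge N^*N.
\end{equation*}
This says that $(N+\frac i2)^*(N+\frac i2)\le\frac14$, so $\norm N\le1$.
\end{proof}

\begin{prop}\label{unbidem}
Let $\Pi\in\wt M$ be an $A$-integrable idempotent with range $q\in C$ and kernel $p\in A$. Then $E_A\Pi$ is an idempotent with kernel $p$ and with range in $B$.
\end{prop}

\begin{proof}
Only the assertion about the range needs proof. By \ref{idem}(iii), the bounded self-adjoint operator $T=q-p$ has the $A$-integrable inverse $R=\Pi+\Pi^*-1$. Choose an injective positive $h\in A$ such that $S=hRh\in L^1(M)$. For $t,\epsilon>0$, put
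\begin{equation*}
 N_{t,\epsilon}=h(T+ith^2+i\epsilon)^{-1}h.
\end{equation*}
Lemma \ref{dissipative} gives $\norm{N_{t,\epsilon}}\le1/t$. As $\epsilon\to0$, these operators converge in measure, and hence in $L^1$, to
\begin{equation*}
 h(T+ith^2)^{-1}h=S(1+itS)^{-1}.
\end{equation*}
Since $S$ is self-adjoint, dominated convergence shows that this tends to $S$ in $L^1$ as $t\to0$. We can therefore choose $t_n,\epsilon_n\to0$ such that $N_{t_n,\epsilon_n}\to S$ in $L^1$. Then $a_n=-p+it_nh^2+i\epsilon_n$ tends to $-p$ in norm, and
\begin{equation*}
 \gamma_n=E_A(a_n+q)^{-1}=h^{-1}E_A(N_{t_n,\epsilon_n})h^{-1}
\end{equation*}
tends to $\gamma=E_AR$ in measure. Using $\Pi=1+pR$, we get
\begin{equation*}
 X_n=\binom{\gamma_n}{1-a_n\gamma_n}\longrightarrow X=\binom{\gamma}{1+p\gamma}=\binom{\gamma}{E_A\Pi}
\end{equation*}
in measure.

The column $X$ has the left inverse $(-p,\,1)$, so $X^*X$ is invertible in $\wt A$. By continuity of inversion, $[X_n]\to[X]$ in measure. Each $a_n+q$ has a bounded inverse, so $[X_n]\in M_2(B)$ by Theorem \ref{bounded}. Hence $[X]\in M_2(B)$. The lower right entry of $[X]$ is $(E_A\Pi)(X^*X)^{-1}(E_A\Pi)^*$. Its support lies in $B$ and equals the range of $E_A\Pi$.
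\end{proof}

\begin{thm}\label{unbounded}
Let $a_0,a_1\in\wt A$ and $c\in\wt C$. Suppose that $T=a_0+a_1c$ is invertible in $\wt M$, and that $T^{-1}$ and $cT^{-1}$ are $A$-integrable. Then there is a unique $F\in\Gr(B)$ such that $a_0+a_1F$ is invertible in $\wt A$ and \eqref{main} holds. It lies in $\wt B$ if and only if $E_A(T^{-1})$ is injective.

In particular, if $a\in\wt A$, $c\in\wt C$ and $(a+c)^{-1}\in L^1(M)$, then $E_A(a+c)^{-1}=(a+F)^{-1}$ for a unique $F\in\Gr(B)$.
\end{thm}

\begin{proof}
Define $\Pi$ and $X$ as in the proof of Theorem \ref{bounded}. The idempotent $\Pi$ has range in $M_2(C)$ and kernel in $M_2(A)$, and its entries are $A$-integrable. By Proposition \ref{unbidem}, the range $[X]$ of $E_A\Pi=X\ba$ lies in $M_2(B)$. Take $F=[X]$ and apply Proposition \ref{dictionary}(ii). For $T=a+c$ we have $cT^{-1}=1-aT^{-1}$, so the hypothesis and the formula for $cT^{-1}$ follow from those for $T^{-1}$.
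\end{proof}

\begin{rmk}
On the half-plane, integrability is automatic. We obtain subordination for two unbounded variables over an arbitrary $B$.
\end{rmk}

\begin{cor}
Let $a\in\wt A$ and $c\in\wt C$, where $\im a$ is positive and injective and $\im c\ge0$. Then $(a+c)^{-1}$ exists and is $A$-integrable, and there is $F\in\wt B$ with $\im F\ge0$ such that $E_A(a+c)^{-1}=(a+F)^{-1}$.
\end{cor}

\begin{proof}
Apply Lemma \ref{dissipative} with $T=a+c$ and $h=(\im a)^{1/2}$. Then $T^{-1}=h^{-1}Nh^{-1}$ is $A$-integrable. We have $\im(-E_AN)\ge E_A(N^*N)$, and the right side is injective because $N$ is injective and $E_A$ is faithful. By the lemma again, $E_AN$ is invertible in $\wt A$. So $F\in\wt B$ by Theorem \ref{unbounded}.

Finally, let $J=\frac1{2i}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $(1,\,d^*)J\binom1d=\im d$. The range and kernel of $\Pi$ are the graphs of $c$ and $-a$. The proof of Corollary \ref{forms} applies unchanged and gives $\im F\ge0$.
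\end{proof}

\noindent Unbounded values of $F$ cannot be avoided here, since $F=c$ when $c\in\wt B$.

\begin{rmk}
Theorem \ref{unbounded} does not extend to weak $L^1$. Let $B=\C$, and let $A$ and $C$ be generated by free Haar unitaries $u$ and $v$. Then $w=vu^*$ is a Haar unitary, and $R=(u+v)^{-1}=u^*(1+w)^{-1}$. Since $|R|=|1+w|^{-1}$, the operator $R$ lies in weak $L^1$, and so in $L^r$ for every $r<1$. We have $E_A(w^n)=0$ for $n\ne0$, and therefore
\begin{equation*}
 \lim_{t\to\infty}E_A\bigl(R\,\chi_{[0,t]}(|R|)\bigr)=u^*\;\mathrm{p.v.}\!\int_0^{2\pi}\frac{1}{1+e^{i\theta}}\,\frac{d\theta}{2\pi}=\frac{u^*}{2}.
\end{equation*}
If this were $(u+F)^{-1}$ with $F\in\Gr(\C)$, Proposition \ref{dictionary}(ii) would give $F=u\in\C$, which is false.
\end{rmk}

\section{Invertibility of sums of $B$-free elements}

\noindent We return to the setting of \ref{setting} and determine when $a+c$ is invertible. The main step is to show that every idempotent with range in $C$ and kernel in $A$ is the sum of a convergent geometric series of reduced words.

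\begin{rmk}
Let $r$ denote the spectral radius. For $x\in A^\circ$ and $y\in C^\circ$, put
\begin{equation*}
 \varrho(x,y)=\max\bigl\{r(\Phi_x\Phi_y),\ r(\Phi_{x^*}\Phi_{y^*})\bigr\}^{1/2}.
\end{equation*}
If $B=\C$ and $E$ is a trace, then $\varrho(x,y)=\norm x_2\norm y_2$, and the next lemma is due to Haagerup and Larsen \cite[Proposition 4.1]{hl}. The inequality \eqref{khintchine} in its proof is a case of the Khintchine inequality of Ricard and Xu \cite{rx}. We give a direct argument.
\end{rmk}

\begin{lem}\label{radius}
For $x\in A^\circ$ and $y\in C^\circ$, we have $r(xy)=\varrho(x,y)$.
\end{lem}

\begin{proof}
Let $w=w_1\dotsm w_n$ be a reduced word. Let $Q_k$ be the projection of $\HH$ onto the words whose first letter is of the same type as $w_k$, and put $Q_0=0$. For $v$ in the algebra from which $w_k$ is taken, we have $(1-Q_k)v(1-Q_k)=E(v)(1-Q_k)$. Since $Q_{k-1}Q_k=0$, it follows that
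\begin{equation*}
 w_k(1-Q_k)=(1-Q_{k-1})w_k(1-Q_k).
\end{equation*}
Put $W_k=w_1\dotsm w_k(1-Q_k)$ and $W_0=1$. By induction, $W_k^*W_k=\Phi_{w_k}\dotsm\Phi_{w_1}(1)\,(1-Q_k)$. So $\norm{W_k}\le|w_1\dotsm w_k|_E$ by \eqref{inner}. As $Q_k\le1-Q_{k+1}$, the same bound for the adjoint word gives $\norm{Q_kw_{k+1}\dotsm w_n}\le|w_n^*\dotsm w_{k+1}^*|_E$. Iterating $W_{k-1}w_k=W_k+W_{k-1}w_kQ_k$, we find
\begin{equation*}
 w=W_n+\sum_{k=1}^nW_{k-1}\,w_k\,Q_kw_{k+1}\dotsm w_n.
\end{equation*}
Consequently,
\begin{equation}\label{khintchine}
 \norm w\le|w|_E+\sum_{k=1}^n|w_1\dotsm w_{k-1}|_E\,\norm{w_k}\,|w_n^*\dotsm w_{k+1}^*|_E.
\end{equation}

A positive map attains its norm at $1$, so
\begin{equation}\label{powers}
 |(xy)^n|_E^2=\norm{(\Phi_y\Phi_x)^n},\qquad |(y^*x^*)^n|_E^2=\norm{(\Phi_{x^*}\Phi_{y^*})^n}.
\end{equation}
This gives $r(xy)\ge\varrho(x,y)$. If $\theta>\varrho(x,y)$, it also shows that $|w|_E$ and $|w^*|_E$ are $O(\theta^{k/2})$ for alternating products $w$ of $k$ factors $x$ and $y$. Then \eqref{khintchine} gives $\norm{(xy)^n}=O(n\theta^n)$.
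\end{proof}

\begin{rmk}\label{solution}
Let $p\in A$ and $q\in C$ be projections. A \emph{solution} for $(p,q)$ is a pair of idempotents $\Gamma\in A$, $\Delta\in C$ such that $\Gamma$ has kernel $p$, $\Delta$ has kernel $q$, both have range in $B$, and
\begin{equation*}
 E\Gamma+E\Delta=1.
\end{equation*}
We then put $\pi=E\Gamma$, $x=E\Gamma-\Gamma$ and $y=E\Delta-\Delta$. The solution is \emph{stable} if $\varrho(x,y)<1$.

By \ref{idem}(iv), $\pi$ has the same range as $\Gamma$, and $1-\pi$ has the same range as $\Delta$. Hence \ref{idem}(i) gives
\begin{equation*}
 x=\pi x(1-\pi),\qquad y=(1-\pi)y\pi,\qquad x^2=y^2=0.
\end{equation*}
\end{rmk}

\begin{prop}\label{criterion}
There is an idempotent $\Pi\in M$ with range $q$ and kernel $p$ if and only if there is a stable solution for $(p,q)$. In that case the only stable solution is $\Gamma=E_A\Pi$, $\Delta=E_C(1-\Pi)$, and
\begin{equation}\label{series}
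 \Pi=\pi+\sum_{n\ge0}(y-x)(-x-y)^n,
\end{equation}
with convergence in norm.
\end{prop}

\begin{proof}
Suppose that $\Pi$ exists. Apply Theorem \ref{idemthm} to $\Pi$, and to $1-\Pi$ with $A$ and $C$ exchanged. It shows that $\Gamma=E_A\Pi$ and $\Delta=E_C(1-\Pi)$ form a solution. Since $\Pi$ and $\Gamma$ have the same kernel,
\begin{equation*}
 \Pi=\Pi\Gamma=\Pi\pi-\Pi\pi x.
\end{equation*}
By Lemma \ref{key}, this gives $P_A\wh\Pi=-\rho_x(\wh\pi+P_C\wh\Pi)$. Together with the corresponding identity for $1-\Pi$, we obtain
\begin{equation*}
 P_A\wh\Pi=-\wh x-\rho_xP_C\wh\Pi,\qquad P_C\wh\Pi=\wh y-\rho_yP_A\wh\Pi.
\end{equation*}
The maps $\rho_x$ and $\rho_y$ raise length by one, so these relations determine the homogeneous components of $\wh\Pi$ recursively. In particular, the component of $P_C\wh\Pi$ of length $2n$ is $\wh{(xy)^n}$.

The homogeneous components of any vector in $\HH$ tend to zero in norm. Thus $\norm{(\Phi_y\Phi_x)^n}\to0$ by \eqref{powers}, and so $r(\Phi_x\Phi_y)<1$. Replacing $\Pi$ by $1-\Pi^*$ replaces $(x,y)$ by $(-x^*,-y^*)$. Hence $r(\Phi_{x^*}\Phi_{y^*})<1$ as well, and the solution is stable.

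Conversely, let $(\Gamma,\Delta)$ be any stable solution, and put $z=x+y$. Then $z^{2n}=(xy)^n+(yx)^n$ for $n\ge1$, so $r(z)<1$ by Lemma \ref{radius}. By Lemma \ref{chart}, the series \eqref{series} defines an idempotent $\Pi$ with the range of $\pi+y=1-\Delta$ and the kernel of $\pi-x=\Gamma$. These are $q$ and $p$.

The term of index $n$ in \eqref{series} is a combination of reduced words of length $n+1$. So $E_A\Pi=\pi-x=\Gamma$ and $E_C\Pi=\pi+y=1-\Delta$. As $p$ and $q$ determine $\Pi$, the stable solution is unique.
\end{proof}

\begin{rmk}\label{equations}
Let $a\in A$ and $c\in C$. Suppose that $F,G\in\Gr(B)$ are such that $\gamma=(a+F)^{-1}\in A$ and $\delta=(c+G)^{-1}\in C$ exist, and put
\begin{equation}\label{matrices}
 \Gamma=\binom{\gamma}{1-a\gamma}(a,\,1),\qquad \Delta=\binom{\delta}{c\delta-1}(c,\,-1).
\end{equation}
The \emph{subordination equations} are the entries of the relation $E\Gamma+E\Delta=1$, namely
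\begin{equation}\label{system}
 E\gamma=E\delta,\qquad E(\gamma a+\delta c)=E(a\gamma+c\delta)=1,\qquad E(a-a\gamma a)=E(c-c\delta c).
\end{equation}
A solution $(F,G)$ is \emph{stable} if $\varrho(x,y)<1$, where $x=E\Gamma-\Gamma$, $y=E\Delta-\Delta$, and $\varrho$ is computed over $M_2(B)$.

Suppose that $F,G\in B$. Substituting $\gamma a=1-\gamma F$, $a\gamma=1-F\gamma$ and their analogues for $\delta$ reduces \eqref{system} to \eqref{affine}. With $s=F+G$, we then have
\begin{equation*}
 x=\binom1F(\gamma-s^{-1})(F,\,-1),\qquad y=\binom1{-G}(\delta-s^{-1})(G,\,1).
\end{equation*}
So $r(xy)=r\bigl((\gamma s-1)(\delta s-1)\bigr)$. By Lemma \ref{radius}, stability means that $\varrho(\gamma s-1,\delta s-1)<1$.
\end{rmk}

\begin{thm}\label{sum}
The element $a+c$ is invertible if and only if \eqref{system} has a stable solution $(F,G)\in\Gr(B)^2$. This solution is unique, and
\begin{equation*}
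 E_A(a+c)^{-1}=(a+F)^{-1},\qquad E_C(a+c)^{-1}=(c+G)^{-1}.
\end{equation*}
\end{thm}

\begin{proof}
Let $p=1-[(a,\,1)^*]$ and $q=\bigl[\binom1c\bigr]=1-[(c,\,-1)^*]$. By Proposition \ref{dictionary}(i) and \ref{grass}, an idempotent $\Pi\in M_2(M)$ with range $q$ and kernel $p$ exists if and only if $a+c$ is invertible. Its upper right entry is then $(a+c)^{-1}$.

By the same proposition, the idempotents of $M_2(A)$ with kernel $p$ are the matrices $\Gamma$ in \eqref{matrices} with $\gamma\in A$ arbitrary. Such a matrix has range in $M_2(B)$ exactly when $\gamma=(a+F)^{-1}$ for some $F\in\Gr(B)$, and $F$ is then its range. After conjugation by $\diag(1,-1)$, the same holds for $\Delta$ and $G$. So solutions of \eqref{system} correspond bijectively to solutions for $(p,q)$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{cor}
Let $B=\C$ and let $E=\tau$ be a trace. Then $a+c$ is invertible if and only if one of the following holds.
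\begin{enumerate}
\item There are $F,G\in\C$ which satisfy \eqref{affine} and
\begin{equation*}
 |F+G|^2<\norm{(a+F)^{-1}}_2^{-2}+\norm{(c+G)^{-1}}_2^{-2}.
\end{equation*}
\item The inverse $\delta=(c+\tau(a))^{-1}$ exists, $\tau(\delta)=0$, and $\norm{a-\tau(a)}_2\norm\delta_2<1$.
\item Condition \textup{(ii)} holds with $a$ and $c$ exchanged.
\end{enumerate}
\end{cor}

\begin{proof}
By \ref{sphere}, $F$ and $G$ lie in $\C\cup\{\infty\}$. If both are finite, stability reads
\begin{equation*}
 (|s|^2\norm\gamma_2^2-1)(|s|^2\norm\delta_2^2-1)<1,
\end{equation*}
which is the inequality in (i). If $F=\infty$, then $\gamma=0$, and \eqref{system} says that $G=\tau(a)$ and $\tau(\delta)=0$. In this case $xy=-\binom01(a-\tau(a))\delta\,(G,\,1)$, so $r(xy)=r((a-\tau(a))\delta)$. Lemma \ref{radius} gives (ii). The case $G=\infty$ is symmetric.
\end{proof}

\begin{rmk}
Proposition \ref{criterion} also covers any number of summands. Let $M$ be the reduced free product of $A_1,\dotsc,A_k$ over $B$, and let $a_i\in A_i$. The diagonal algebra $\bigoplus A_i$ and the algebra $M_k(B)$ generate $M_k(M)$. They are free over the diagonal $B^k$, as one sees by expanding the entries of an alternating product.

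Let $p$ be the graph of $-\diag(a_1,\dotsc,a_k)$, and let $q=\diag(j,1-j)$, where $j\in M_k(\C)$ has all entries equal to $1/k$. Decomposing $(u,v)\in M^k\oplus M^k$ along $q$ and $p$ amounts to solving $(\sum a_i)t=\sum(a_iu_i+v_i)$ for $t\in M$. So $\sum a_i$ is invertible if and only if $(p,q)$ has a stable solution. By linearization \cite{bms}, this describes the spectrum of every polynomial in bounded free variables.
\end{rmk}

\begin{rmk}
We end with inverses in $L^2$. Let $(M,\tau)$ be as in Section 4 and generated by $A$ and $C$, and assume that $B$ is finite dimensional. An \emph{$L^2$-solution} is defined as in \ref{solution} and \ref{equations}, except that $\Gamma,\Delta,\gamma,\delta$ are only required to lie in $L^2$. The maps $\Phi_x$ and $\Phi_y$ are still defined, so stability makes sense.
\end{rmk}

\begin{thm}
In this setting, let $a\in A$ and $c\in C$. Then $a+c$ has an inverse $R\in L^2(M)$ if and only if \eqref{system} has a stable $L^2$-solution. This solution is unique and satisfies $\gamma=E_AR$, $\delta=E_CR$. Moreover, $R$ is bounded if and only if $E_AR$ and $E_CR$ are bounded.
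\end{thm}

\begin{proof}
We first show that Proposition \ref{criterion} holds with $L^2(M)$ in place of $M$. The decomposition in \ref{fock} is also orthogonal in $L^2(M)$, and the projections $P_A$ and $P_C$ have the same commutation properties there. Since $B$ is finite dimensional, there is $K$ with $\norm b\le K^2\tau(b)$ for all positive $b\in B$. So \eqref{append} gives $\norm{mu}_2\le K\norm m_2\norm u_2$. Multiplication is continuous in measure, so this bound and \eqref{append} extend to $m\in(1-P_A)L^2(M)$ and $u\in L^2(A)\ominus B$. Thus $\rho_u$, defined as right multiplication by $u$ in $\wt M$, is bounded and raises length by one. The same holds with $A$ and $C$ exchanged.

Let $\Pi\in L^2(M)$ have range $q\in C$ and kernel $p\in A$. The proof of Lemma \ref{key} remains valid, with products taken in $\wt M$. Repeat the first half of the proof of Proposition \ref{criterion}, using Proposition \ref{unbidem} in place of Theorem \ref{idemthm}. It gives an $L^2$-solution with
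\begin{equation*}
 \norm{(\Phi_y\Phi_x)^n}\le K^2\tau\bigl((\Phi_y\Phi_x)^n(1)\bigr)=K^2\norm{(xy)^n}_2^2\longrightarrow0.
\end{equation*}
The same holds for $1-\Pi^*$, so the solution is stable.

Conversely, for a stable $L^2$-solution, the $L^2$-norms of the alternating products of $x$ and $y$ decay geometrically. Hence $\sum(-x-y)^n$ and \eqref{series} converge in $L^2$, and so in measure. The first series is the inverse of $1+x+y$ in $\wt M$, and the second half of the proof applies there.

Since $a$ and $c$ are bounded, $\binom1cR\,(a,\,1)$ lies in $L^2$ if and only if $R$ does. The first two assertions now follow as in Theorem \ref{sum}. Finally, if $E_AR$ and $E_CR$ are bounded, then the stable $L^2$-solution is a bounded one, and $a+c$ is invertible in $M$ by Theorem \ref{sum}.
\end{proof}

\end{document}
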